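\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Resonances in almost periodic media]
{Weyl law for resonances in almost periodic and other reflectionless media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $Hy=-y''+Vy$ on the real line, where $V$ coincides
near $\pm\infty$ with non-decaying potentials $p_\pm$. The main example is a
compactly supported impurity in an almost periodic medium, whose spectrum may
be a Cantor set. For arbitrary semibounded reflectionless backgrounds we show
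that: 1) the complex resonances do not accumulate at the spectrum and avoid a
logarithmic neighbourhood of the real line, 2) their number in the disk of
radius $r$ is $2tr/\pi+o(r)$, where $t$ is the length of the perturbed region,
3) for two periodic media with arbitrary periods, the states on all four sheets
also obey a Weyl law. The last result gives a sharp bound for the number of
energies at which the transfer matrices of the continuum Bernoulli--Anderson
model commute.
\end{abstract}

\maketitle

\section{Introduction}

Let $V,p_-,p_+\in L^1_{loc}(\R)$ be real, and define operators in $L^2(\R)$ by
\[
H=-\frac{d^2}{dx^2}+V,\qquad H_\pm=-\frac{d^2}{dx^2}+p_\pm .
\]
We suppose that all three are bounded from below and in the limit point case at
$\pm\infty$. This is automatic for uniformly locally integrable potentials.
After adding a constant we have $H,H_\pm\ge1$. Let $V=p_-$ near $-\infty$ and
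$V=p_+$ near $+\infty$, and let $V$ differ from each of $p_\pm$. Then the numbers
\[
a=\max\{x: V=p_-\ \text{a.e. on }(-\infty,x)\},\qquad
b=\min\{x: V=p_+\ \text{a.e. on }(x,\infty)\}
\]
are finite. Put
\[
d=b-a,\qquad t=\max\{d,0\}.
\]
If $p_-=p_+=p$, then $[a,b]$ is the convex hull of the support of the impurity
$q=V-p$. Dislocations and junctions of two different media are included as well.

We write the energy as $\lambda=z^2$, where $z\in\C_+=\{\Im z>0\}$. For
$P\in\{V,p_-,p_+\}$ let $\psi_\pm(x,z;P)$ be a nontrivial solution of
$-y''+Py=z^2y$ which is square integrable near $\pm\infty$. The Weyl functions are
\[
m_\pm(x,z;P)=\frac{\psi_\pm'(x,z;P)}{\psi_\pm(x,z;P)} .
\]
The potential $P$ is \emph{reflectionless} on a set $E\subset(0,\infty)$ if
\begin{equation}\label{refl}
m_+(x,k+i0;P)=\overline{m_-(x,k+i0;P)}\qquad
\text{for a.e. }k\in\R\text{ with }k^2\in E .
\end{equation}
This condition does not depend on $x$. Periodic potentials are reflectionless on
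their spectrum. Ergodic potentials are almost surely reflectionless on the set
where the Lyapunov exponent vanishes \cite{Ko}. An almost periodic potential with
some absolutely continuous spectrum is reflectionless on a set of positive
measure \cite{R}. The spectrum of such an operator may contain no interval
\cite{M}, \cite{E}.

Introduce four solutions $f_\pm,g_\pm$ of the equation $-y''+Vy=z^2y$ by
\begin{equation}\label{fg}
\begin{aligned}
&f_-(a)=g_-(a)=1,&& f_-'(a)=m_-(a,z;p_-),&& g_-'(a)=m_+(a,z;p_-),\\
&f_+(b)=g_+(b)=1,&& f_+'(b)=m_+(b,z;p_+),&& g_+'(b)=m_-(b,z;p_+).
\end{aligned}
\end{equation}
Thus $f_\pm$ are the Weyl solutions of $H$, while $g_\pm$ coincide near
$\pm\infty$ with the opposite Weyl solutions of $H_\pm$. With the notation
$\{f,g\}=fg'-f'g$, the kernel of $(H-z^2)^{-1}$ is
\[
G(x,x',z)=-\frac{f_-(x,z)f_+(x',z)}{w(z)},\qquad w=\{f_-,f_+\},\qquad x\le x'.
\]
Our main object is the function
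\[
\xi(z)=\{g_-,g_+\},\qquad z\in\C_+ .
\]
It is analytic and satisfies $\xi(-\bar z)=\overline{\xi(z)}$.

\medskip
\noindent{\bf Definition.} A point $z\in\C_-$ is a \emph{resonance} if
$\xi(-z)=0$. Its \emph{multiplicity} is the order of this zero. A resonance is
\emph{complex} if $z^2\notin\R$. By $N(r)$ we denote the number of complex
resonances with $|z|\le r$, counted with multiplicity.
\medskip

For periodic backgrounds this is the usual definition. The first theorem
justifies it for all reflectionless backgrounds and describes where the complex
resonances can lie.

\begin{theorem}\label{T1}
i) Let $p_-$ and $p_+$ be reflectionless on a common set $E$ of positive measure.
Then for all $x\le x'$ there is exactly one meromorphic function of $z\in\C_-$
which has the same nontangential limits as $G(x,x',z)$ at almost all $k\in\R$ with
$k^2\in E$. The poles of this family of functions are exactly the resonances, with
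the same multiplicities.

ii) If $t=0$, then there are no complex resonances.

iii) If $t>0$, then $N(r)<\infty$ for all $r$, and there is a constant $C$ such
that all complex resonances satisfy
\begin{equation}\label{forb}
|z|\le Ce^{t|\Im z|}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.} 1) If $E$ contains an interval, then i) is the ordinary
analytic continuation across it. For a Cantor spectrum it is a pseudocontinuation,
and zeros of $\xi$ could a priori accumulate at any point of the spectrum. This is
excluded by iii).

2) For periodic $p$, the forbidden domain found in \cite{K} has $2t$ in place of
$t$ in \eqref{forb}.

\medskip
We turn to the main result.

\begin{theorem}\label{T2}
The counting function satisfies
\begin{equation}\label{weyl}
N(r)=\frac{2t}{\pi}\,r+o(r)\qquad\text{as }r\to\infty .
\end{equation}
For each $\delta>0$, only $o(r)$ of these resonances satisfy
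$|\Im z|\ge\delta|z|$.
\end{theorem}

\begin{corollary}\label{C1}
Let $p$ be a real Bohr almost periodic function such that $-d^2/dx^2+p$ has
nonempty absolutely continuous spectrum. Let $q\in L^1(\R)$ be real, and let the
convex hull of its support have length $t>0$. Then the Green function of
$-d^2/dx^2+p+q$ continues to the second sheet in the sense of Theorem \ref{T1}~i),
and its poles at non-real energies satisfy \eqref{forb} and \eqref{weyl}.
\end{corollary}

\noindent{\bf Remark.} 1) By \cite{DS}, \cite{E}, the corollary applies to every
analytic quasi-periodic potential with a Diophantine frequency vector, at any
coupling.

2) No condition is imposed on the lengths or the positions of the gaps. In fact,
\eqref{refl} is needed only for Theorem \ref{T1}~i). The other assertions hold for
the zeros of $\xi$ over arbitrary backgrounds.

3) We do not count the antibound states in the gaps, and a bounded energy interval
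may contain infinitely many gaps. If $p_-\ne p_+$, there are two more sheets, on
which the Weyl solutions are exchanged at one end only. We treat them only in the
periodic case.

\medskip
Let now $p_\pm$ have periods $\ell_\pm$. Near $\pm\infty$ each solution of
$-y''+Vy=\lambda y$ coincides with a solution of the periodic equation. Translation
of the latter by $\ell_\pm$ defines a monodromy operator $A_\pm(\lambda)$ on the
two-dimensional space of solutions of the perturbed equation. Put
\[
F(\lambda)=\det(A_-A_+-A_+A_-).
\]
This entire function vanishes exactly when $A_-$ and $A_+$ have a common
eigenvector, that is, when some solution is a Bloch wave at both ends. So its zeros
collect the real and complex states on all four sheets, together with the closed
gaps.

\begin{theorem}\label{T3}
Let $p_\pm$ be periodic. Then $F\not\equiv0$, and the number of its zeros in the
disk $|\lambda|\le r^2$, counted with multiplicity, is
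\[
\frac2\pi(\ell_-+\ell_++d+t)\,r+o(r)\qquad\text{as }r\to\infty .
\]
\end{theorem}

The continuum Bernoulli--Anderson and Fibonacci operators are built by
concatenating two real tiles $v_\pm\in L^1(0,\ell_\pm)$. Let $T_\pm(\lambda)$ be
their transfer matrices and $p_\pm$ their periodic extensions.

\begin{corollary}\label{C2}
Let $p_-\ne p_+$, and let $c\ge0$ be the length of the largest closed interval
containing $0$ on which $p_-=p_+$ a.e. Then $\det(T_-T_+-T_+T_-)$ has
$\frac2\pi(\ell_-+\ell_+-c)r+o(r)$ zeros in the disk $|\lambda|\le r^2$. The
matrices $T_\pm(\lambda)$ commute for at most
\[
\frac1\pi(\ell_-+\ell_+-c)\,r+o(r)
\]
values of $\lambda$ in this disk. The last bound is attained for $\ell_\pm=1$,
$v_-=0$, $v_+=1$.
\end{corollary}

For $p_\pm=0$ the asymptotics \eqref{weyl} is due to Zworski \cite{Z}. Other proofs
were given by Froese \cite{F} and Simon \cite{S2}, and recent work on the finer
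structure of the resonance set includes \cite{BG}, \cite{Cu}. Christiansen
\cite{Ch} treated steplike potentials, where $p_\pm$ are constants. The closest
result is that of Korotyaev \cite{K}, who proved \eqref{weyl} for a periodic
$p\in L^2_{loc}$ and $q\in L^2$; see \cite{KS} for the half-line. Brown and Weikard
\cite{BW} studied the inverse resonance problem for algebro-geometric backgrounds.
All these backgrounds have isolated gaps. As far as we know, neither the finiteness
of $N(r)$ nor its asymptotics was known for a background with Cantor spectrum.
Discreteness of the exceptional energies in the Bernoulli--Anderson model was
proved in \cite{DSS} and \cite{B+}, in the latter by means of the Borg--Marchenko
theorem.

The proofs in \cite{Z} and \cite{K} multiply the values of the Jost function on the
two sheets, express the product through the reflection amplitudes, and count the
zeros of an entire function. We use the same product identity, see \eqref{id}, and
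the proof of Theorem \ref{T3} follows this scheme. For a general background the
product is not entire, so we count its zeros in a half-plane. Its type is found
from the local Borg--Marchenko theorem, compare \cite{S2}. The zeros near the
spectrum require a different argument. We show that the resonant states span a
neutral subspace of an indefinite quadratic form, and that a resolvent is compact
on this subspace. This argument is in the spirit of the theory of locally
definitizable operators \cite{Be}, but no results of that theory are used.

The paper is organized as follows. Section 2 contains estimates of the Weyl
solutions. In Section 3 we derive the product identity and determine the types of
its factors. In Section 4 we study the zeros of $\xi$, first near the real line and
then away from it. The main results are proved in Section 5.

\section{The unperturbed operators}

In this section $P$ is any of $p_-,p_+$. Everything applies to $P=V$ too, and we
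often omit $P$ from the notation.

\medskip
\noindent{\bf 2.1. The Weyl functions.} We recall some standard facts, see
\cite{T}. The Dirichlet operators on the half-lines $(x,\pm\infty)$ are $\ge1$.
Hence $\psi_\pm(x,z)\ne0$ for $z\in\C_+$, and
\begin{equation}\label{herg}
\pm m_\pm(x,z)=c_\pm+\int_{[1,\infty)}\frac{z^2\,d\nu_\pm(s)}{s(s-z^2)},
\end{equation}
where the constants $c_\pm\in\R$ and the nonzero measures $\nu_\pm\ge0$ depend on
$x$. In particular, $\pm\Im m_\pm>0$ if $\Im z^2>0$. Since
$\Im\frac{z}{s-z^2}>0$ for $z\in\C_+$ and $s>0$, we also get
\begin{equation}\label{acc}
\Re\frac{\pm m_\pm(x,z)}{iz}\ge-\frac{|c_\pm|}{|z|},\qquad z\in\C_+ .
\end{equation}
In the limit point case, the Wronskian of two functions from the maximal domain
tends to zero at infinity. This will be used in integrations by parts.

\medskip
\noindent{\bf 2.2. Estimates of the Weyl solutions.} Put
\[
L=|d|+1,\qquad \ve(z)=|z|^{-1}+e^{-2L\Im z}.
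\]

\begin{lemma}\label{L1}
Let $J$ be a compact interval. For $z\in\C_+$ with $|z|$ large, the solutions
$\psi_\pm$ can be normalized so that, uniformly in $x\in J$,
\[
\psi_\pm(x,z)=e^{\pm izx}(1+O(\ve)),\qquad
\psi_\pm'(x,z)=\pm iz\,e^{\pm izx}(1+O(\ve)).
\]
\end{lemma}

\begin{proof}
By reflection it suffices to consider $\psi=\psi_+$. Let $x_1=\max J+L$, and define
$X,Y$ by
\[
\psi=e^{izx}(X+Y),\qquad \psi'=iz\,e^{izx}(X-Y).
\]
For large $|z|$, \eqref{acc} shows that $\mu=m_+(x_1,z)/(iz)$ satisfies
$|1+\mu|\ge\frac12$. We have $Y/X=(1-\mu)/(1+\mu)$ at $x_1$. So we can normalize
$X(x_1)=1$, and then $|Y(x_1)|\le5$. The differential equation is equivalent to
\begin{align*}
X(x)&=1-\frac1{2iz}\int_x^{x_1}P(X+Y)\,ds,\\
Y(x)&=e^{2iz(x_1-x)}Y(x_1)+\frac1{2iz}\int_x^{x_1}e^{2iz(s-x)}P(X+Y)\,ds .
\end{align*}
The exponentials have modulus at most one for $x\le x_1$. By the Gronwall
inequality, $X$ and $Y$ are bounded on $[\min J,x_1]$ uniformly in $z$. Substituting
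this bound back, we get $X=1+O(|z|^{-1})$ and $Y=O(\ve)$ on $J$.
\end{proof}

\noindent{\bf 2.3. Local uniqueness.} We need the following result from \cite{S1},
\cite{GS}.

\medskip
\noindent{\bf Local Borg--Marchenko Theorem.} {\it Let $P_1,P_2$ be real, locally
integrable and in the limit point case at $+\infty$. Suppose that for some
$\alpha>0$
\[
m_+(x_0,z;P_1)-m_+(x_0,z;P_2)=O(e^{-2\alpha\Im z})
\]
as $z\to\infty$ along the ray $\arg z=3\pi/8$. Then $P_1=P_2$ a.e. on
$(x_0,x_0+\alpha)$.}

\medskip
By reflection, the same holds for $m_-$ and the interval $(x_0-\alpha,x_0)$.

\section{The perturbed operator $H$}

Besides $w$ and $\xi$, we introduce the Wronskians
\[
w_-=\{f_-,g_-\},\qquad w_+=\{g_+,f_+\},\qquad
s_-=\{g_-,f_+\},\qquad s_+=\{f_-,g_+\}.
\]
They are analytic in $\C_+$. The functions $w,w_-,w_+$ have no zeros there, since
$z^2$ is not an eigenvalue of $H,H_-,H_+$. Any four vectors in a plane satisfy the
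Pl\"ucker relation. For $f_\pm,g_\pm$ it reads
\begin{equation}\label{id}
w\xi=s_-s_+-w_-w_+ .
\end{equation}
Define
\begin{equation}\label{Phi}
\rho_\pm=e^{izd}\,\frac{s_\pm}{w_\pm},\qquad
\Phi=-\frac{w\xi}{w_-w_+}=1-e^{-2izd}\rho_-\rho_+ .
\end{equation}
The functions $\Phi$ and $\xi$ have the same zeros with the same multiplicities.

Let $h\not\equiv0$ be bounded and analytic in a half-plane $\Im z>y_0$. Denote by
$\sigma(h)\ge0$ the largest $\sigma$ for which $e^{-i\sigma z}h$ is bounded there.
The canonical factorization of bounded analytic functions gives (see \cite{L})
\begin{equation}\label{sig}
\sigma(h_1h_2)=\sigma(h_1)+\sigma(h_2),\qquad
\sigma(h)=-\limsup_{y\to\infty}\frac{\log|h(iy)|}{y}.
\end{equation}

\begin{lemma}\label{L2}
There are $y_0>0$ and $C_1$ such that the following statements hold in the
half-plane $\Im z\ge y_0$.

i) The functions $\rho_\pm$ are bounded, $\rho_\pm\not\equiv0$, and
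$\sigma(\rho_\pm)=0$.

ii) $|\Phi(z)-1|\le\frac12$ if $|z|\ge C_1e^{t\Im z}$.

iii) The function $h=e^{2izt}\Phi$ is bounded, $h\not\equiv 0$, and $\sigma(h)=0$.

\noindent Moreover, $y_0$ can be chosen so that $\Phi\ne0$ on the line $\Im z=y_0$.
\end{lemma}

\begin{proof}
i) Evaluating the Wronskians at $a$ and $b$, we obtain from \eqref{fg}
\begin{align*}
w_-&=m_+(a,z;p_-)-m_-(a,z;p_-), &
s_-&=f_+(a)\big(m_+(a,z;V)-m_+(a,z;p_-)\big),\\
w_+&=m_+(b,z;p_+)-m_-(b,z;p_+), &
s_+&=f_-(b)\big(m_-(b,z;p_+)-m_-(b,z;V)\big).
\end{align*}
If $y_0$ is large, then $\ve(z)$ is uniformly small for $\Im z\ge y_0$. Lemma
\ref{L1} then shows that each of the Weyl functions $m_\pm$ above equals
$\pm iz(1+O(\ve))$, and that both $f_+(a)$ and $f_-(b)$ equal
$e^{-izd}(1+O(\ve))$. Therefore
\begin{equation}\label{rho}
\begin{aligned}
\rho_-&=\frac{m_+(a,z;V)-m_+(a,z;p_-)}{2iz}\,(1+O(\ve))=O(\ve),\\
\rho_+&=\frac{m_-(b,z;p_+)-m_-(b,z;V)}{2iz}\,(1+O(\ve))=O(\ve).
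\end{aligned}
\end{equation}
Suppose that $\rho_-=O(e^{-\sigma\Im z})$ for some $\sigma>0$. By \eqref{rho} and
the local Borg--Marchenko theorem, $V=p_-$ a.e. on $(a,a+\sigma/4)$. This
contradicts the maximality of $a$. Hence $\rho_-\not\equiv0$ and
$\sigma(\rho_-)=0$. The minimality of $b$ gives the same for $\rho_+$.

ii) Let $y=\Im z$. Since $4L-2d\ge4$, formulas \eqref{Phi} and \eqref{rho} yield
\[
|\Phi-1|\le C\big(e^{2ty}|z|^{-2}+e^{-4y}\big).
\]
We increase $y_0$ so that $Ce^{-4y_0}\le\frac14$, and take $C_1=2\sqrt C$.

iii) If $t=0$, then $|e^{-2izd}|\le1$, so $h=\Phi$ is bounded and $h(iy)\to1$.
If $t>0$, then $h=e^{2izt}-\rho_-\rho_+$ is bounded. If we had
$h=O(e^{-\sigma\Im z})$ with $0<\sigma\le 2t$, the same estimate would hold for
$\rho_-\rho_+$. This is impossible by i) and \eqref{sig}.

Finally, $\Phi$ has at most countably many zeros. So the last assertion holds after
a small increase of $y_0$.
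\end{proof}

\section{Properties of the function $\xi$}

In Sections 4.1 and 4.2 we assume that $a<b$.

\medskip
\noindent{\bf 4.1. A neutrality relation.} Let $z_j$ be the distinct zeros of $\xi$
in the quadrant $\Re z>0$, $\Im z>0$. Put $\lambda_j=z_j^2$, so that
$\Im\lambda_j>0$. At $z=z_j$ the solutions $g_-$ and $g_+$ are proportional. Hence
to each $z_j$ we can attach three functions:
\begin{align*}
u_j&=g_-(\cdot,z_j)&&\text{on }[a,b],\\
\phi_j&=\text{const}\cdot\psi_+(\cdot,z_j;p_-)&&\text{on }[a,\infty),\\
\chi_j&=\text{const}\cdot\psi_-(\cdot,z_j;p_+)&&\text{on }(-\infty,b].
\end{align*}
The constants are chosen so that $\phi_j$ and $u_j$ have the same Cauchy data at
$a$, while $\chi_j$ and $u_j$ have the same Cauchy data at $b$. All three functions
are square integrable. Below, $\|\cdot\|$ is the $L^2$ norm of a function over its
own interval.

\begin{lemma}\label{L3}
For all finite sums $u=\sum c_ju_j$, $\phi=\sum c_j\phi_j$, $\chi=\sum c_j\chi_j$
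with the same coefficients,
\begin{equation}\label{neut}
\|u\|^2=\|\phi\|^2+\|\chi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B(x)=\{u_j,\bar u_k\}(x)$ and $\kappa=\lambda_j-\bar\lambda_k$. The Lagrange
identity and the equality of the Cauchy data give
\[
\kappa\int_a^bu_j\bar u_k=B(b)-B(a),\qquad
\kappa\int_a^\infty\phi_j\bar\phi_k=-B(a),\qquad
\kappa\int_{-\infty}^b\chi_j\bar\chi_k=B(b).
\]
Since $\Im\kappa>0$, the first integral is the sum of the other two. Summation over
$j,k$ proves \eqref{neut}.
\end{proof}

\noindent{\bf 4.2. Zeros near the real line.}

\begin{lemma}\label{L4}
i) Each bounded set contains only finitely many $z_j$.

ii) For each $y_0>0$, the strip $0<\Im z\le y_0$ contains only finitely many $z_j$.
\end{lemma}

\begin{proof}
i) By Lemma \ref{L2} we can fix $\zeta\in\C_+$ with $\xi(\zeta)\ne0$. Put
\[
\mu=\zeta^2,\qquad \alpha=m_+(a,\zeta;p_-),\qquad \beta=m_-(b,\zeta;p_+).
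\]
Then $\mu\ne\lambda_j$ for all $j$. The functions $u_j$ are linearly independent,
since they solve the same differential equation with different $\lambda_j$. On
their linear span $\mathcal L\subset L^2(a,b)$ define an operator $K$ by
\[
Ku_j=(\lambda_j-\mu)^{-1}u_j .
\]
We show that $K$ extends to a compact operator on $\overline{\mathcal L}$.

Let $u,\phi,\chi$ be as in Lemma \ref{L3}, and let $v=Ku$. Then
\begin{equation}\label{inh}
-v''+(V-\mu)v=u\qquad\text{on }(a,b).
\end{equation}
The function $\tilde\phi=\sum c_j(\lambda_j-\mu)^{-1}\phi_j$ lies in
$L^2(a,\infty)$, solves $-\tilde\phi''+(p_--\mu)\tilde\phi=\phi$, and has the same
Cauchy data at $a$ as $v$. Let $\psi=\psi_+(\cdot,\zeta;p_-)$ be normalized by
$\psi(a)=1$. Two integrations by parts give
\[
\int_a^\infty\phi\psi\,dx=v'(a)-\alpha v(a).
\]
In the same way $\beta v(b)-v'(b)$ is the integral of $\chi$ against a fixed
function from $L^2(-\infty,b)$. Using \eqref{neut}, we obtain
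\begin{equation}\label{bc}
|v'(a)-\alpha v(a)|+|v'(b)-\beta v(b)|\le C(\|\phi\|+\|\chi\|)\le2C\|u\|,
\end{equation}
where $C$ does not depend on $u$.

The condition $\xi(\zeta)\ne0$ means that the problem
\[
-v''+(V-\mu)v=0,\qquad v'(a)=\alpha v(a),\qquad v'(b)=\beta v(b)
\]
has only the zero solution. By variation of constants, \eqref{inh} and \eqref{bc}
therefore imply
\[
\|Ku\|_{C^1[a,b]}\le C'\|u\|,\qquad u\in\mathcal L .
\]
By the Arzel\`a--Ascoli theorem, $K$ extends to a compact operator on
$\overline{\mathcal L}$. The distinct numbers $(\lambda_j-\mu)^{-1}$ are its
eigenvalues, so only finitely many of them exceed a given positive number in
modulus. This proves i).

ii) Let $z=z_j$ lie in the strip. Multiply $u_j,\phi_j,\chi_j$ by a constant so that
$|u_j(a)|^2+|u_j'(a)/z|^2=1$. The solution of $-e''=z^2e$ with the same Cauchy data
at $a$ is
\[
e(x)=Ae^{iz(x-a)}+Be^{-iz(x-a)},\qquad |A|^2+|B|^2=\tfrac12 .
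\]
The Volterra equation for the Cauchy problem shows that, uniformly in the strip,
\[
u_j=e+O(|z|^{-1})\ \text{ on }[a,b],\qquad
\phi_j=e+O(|z|^{-1})\ \text{ on }[a,b+1].
\]
The integral of the cross term in $|e|^2$ is $O(|z|^{-1})$. Thus \eqref{neut} yields
\[
0\ge\int_a^{b+1}|\phi_j|^2-\int_a^b|u_j|^2
=\int_b^{b+1}|e|^2+O(|z|^{-1})
\ge\tfrac12e^{-2y_0(t+1)}+O(|z|^{-1}).
\]
Hence the points $z_j$ in the strip form a bounded set, and we apply i).
\end{proof}

\noindent{\bf 4.3. Zeros in a half-plane.} The next lemma is a half-plane form of
the Levinson theorem, compare \cite{L}. We give the proof.

\begin{lemma}\label{L5}
Let $\Psi$ be analytic in a neighbourhood of $\overline{\C}_+$ and have no zeros on
$\R$. Let $|\Psi(x)-1|\le\frac12$ for real $x$ with $|x|$ large. Suppose that for
some $\tau>0$ the function $h=e^{i\tau\zeta}\Psi$ is bounded in $\C_+$ and
$\sigma(h)=0$. Then the zeros $\zeta_n$ of $\Psi$ in $\C_+$, repeated according to
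multiplicity, satisfy
\begin{equation}\label{meas}
\lim_{r\to\infty}\frac1r\sum_n\eta(\zeta_n/r)=\frac{\tau}{2\pi}\int_\R\eta(x)\,dx
\qquad\text{for all }\eta\in C_0^\infty(\C).
\end{equation}
\end{lemma}

\begin{proof}
The function $\log|\Psi|$ and a continuous branch of $\arg\Psi$ are bounded on $\R$.
The canonical factorization of $h$ has no singular factor, since $h$ is analytic and
nonzero on $\R$ and $\sigma(h)=0$. Its outer factor is bounded from above and from
below. Therefore
\[
\log|\Psi(\zeta)|=\tau\Im\zeta-\sum_n\gamma(\zeta,\zeta_n)+O(1),\qquad
\sum_n\frac{\Im\zeta_n}{1+|\zeta_n|^2}<\infty,
\]
where $\gamma(\zeta,\omega)=\log|(\zeta-\bar\omega)/(\zeta-\omega)|\ge0$.

Let $D_R=\{\zeta\in\C_+:|\zeta|<R\}$, $\zeta\in D_R$ and $\omega\in\C_+$. If
$|\omega|\le2R$, we use $\gamma\le2\Im\omega/|\zeta-\omega|$. If $|\omega|>2R$, we
use $\gamma\le2\Im\zeta\Im\omega/|\zeta-\omega|^2\le8R\Im\omega/|\omega|^2$. In both
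cases the area integral satisfies
\[
\frac1{R^3}\int_{D_R}\gamma(\zeta,\omega)\,dA(\zeta)
\le\frac{C\Im\omega}{R^2+|\omega|^2}.
\]
The sum of the right-hand sides over $\omega=\zeta_n$ tends to zero as $R\to\infty$
by dominated convergence. Consequently,
\[
U_r(\zeta)=r^{-1}\log|\Psi(r\zeta)|\to\tau\Im\zeta\qquad\text{as }r\to\infty
\]
in $L^1$ on each bounded subset of $\C_+$.

Write $\zeta=x+iy$ and $W_r(x)=r^{-1}\arg\Psi(rx)$. On $\R$ we have
$\partial_yU_r=-\partial_xW_r$. Green's formula and an integration by parts give
\[
\frac{2\pi}r\sum_n\eta(\zeta_n/r)=\int_{\C_+}U_r\Delta\eta\,dA
+\int_\R\big(U_r\,\partial_y\eta-W_r\,\partial_x\eta\big)dx .
\]
The last integral is $O(1/r)$. The first one tends to
$\tau\int_{\C_+}y\Delta\eta\,dA=\tau\int_\R\eta\,dx$.
\end{proof}

\section{Proof of the main results}

\noindent{\bf Proof of Theorem \ref{T1}.}
i) By Lemma \ref{L2}, $\xi\not\equiv0$. Put
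\[
G^*(x,x',z)=-\frac{g_-(x,-z)g_+(x',-z)}{\xi(-z)},\qquad z\in\C_- .
\]
The Weyl functions have finite nontangential limits almost everywhere on $\R$, and
$m_\pm(x,-\bar z)=\overline{m_\pm(x,z)}$. So for both backgrounds \eqref{refl} gives
\[
m_\pm(x,-k+i0)=m_\mp(x,k+i0)\qquad\text{for a.e. }k\text{ with }k^2\in E .
\]
By \eqref{fg}, for such $k$ we get $g_\pm(\cdot,-k+i0)=f_\pm(\cdot,k+i0)$ and
$\xi(-k+i0)=w(k+i0)$.

We use the Luzin--Privalov theorem: a function which is meromorphic in a half-plane
and has zero nontangential limits on a set of positive measure vanishes identically.
It shows that $w(k+i0)\ne0$ a.e., so $G^*$ has the required limits. It also shows
that no other meromorphic function has them. Finally, $g_\pm$ are analytic in $z$
and are nontrivial solutions for each $z$. Hence at a zero of $\xi(-z)$ of order $n$
the kernel $G^*$ has a pole of order at most $n$, and of order exactly $n$ for
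suitable $x\le x'$. It has no other poles.

ii) If $t=0$, then $b\le a$. At the point $b$ we have $g_-'/g_-=m_+(b,z;p_-)$ and
$g_-(b)\ne0$. Thus
\[
\xi=g_-(b)\big(m_-(b,z;p_+)-m_+(b,z;p_-)\big).
\]
By \eqref{herg}, the second factor is non-real when $z^2\notin\R$.

iii) The finiteness of $N(r)$ follows from Lemma \ref{L4}~i) and the symmetry
$z\mapsto-\bar z$ of the zeros. By Lemma \ref{L2}~ii), the zeros of $\xi$ with
$\Im z\ge y_0$ satisfy \eqref{forb}. By Lemma \ref{L4}~ii), there are only finitely
many other zeros outside $i\R$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
For $t=0$ the assertion follows from Theorem \ref{T1}~ii). Let $t>0$. By Lemma
\ref{L2}, the function $\Psi(\zeta)=\Phi(\zeta+iy_0)$ satisfies the conditions of
Lemma \ref{L5} with $\tau=2t$. Hence the measures $r^{-1}\sum\delta_{\zeta_n/r}$
converge on compact sets to $t/\pi$ times the Lebesgue measure on $\R$. The limit
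measure does not charge the unit circle or the closed set
$\{|\Im\zeta|\ge\delta|\zeta|\}$.

Therefore $\xi$ has $2tr/\pi+o(r)$ zeros with $\Im z>y_0$ and $|z|\le r$. Only
$o(r)$ of them satisfy $\Im z\ge\delta|z|$, and in particular only $o(r)$ lie on
$i\R$. By Lemma \ref{L4}~ii), the strip $0<\Im z\le y_0$ contributes only finitely
many zeros outside $i\R$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C1}.}
One of the two half-line operators with potential $p$ has absolutely continuous
spectrum, say the right one. By Remling's theorem \cite{R}, every limit of
translates $p(\cdot+x_n)$ with $x_n\to+\infty$ is reflectionless on the essential
support of this spectrum. An almost periodic function is such a limit of itself. It
remains to apply Theorems \ref{T1} and \ref{T2} with $p_\pm=p$ and $V=p+q$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.}
In terms of the Cauchy data at a fixed point, $A_\pm$ are finite products of
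transfer matrices over fixed intervals and of their inverses. After conjugation by
$\operatorname{diag}(1,z)$, each factor is $O(e^{C|\Im z|})$ for $|z|\ge1$. Hence
$F(z^2)$ is an even entire function of exponential type which is bounded on $\R$.

Let $\Delta_\pm=\frac12\operatorname{Tr}A_\pm$ be the Hill discriminants. For
$z\in\C_+$ the Weyl solutions of $H_\pm$ are Bloch waves, so that
\[
A_-f_-=\mu^{-1}f_-,\quad A_-g_-=\mu g_-,\qquad
A_+f_+=\nu f_+,\quad A_+g_+=\nu^{-1}g_+ ,
\]
where $\mu+\mu^{-1}=2\Delta_-$ and $\nu+\nu^{-1}=2\Delta_+$. Therefore
\[
A_+y=\nu^{-1}y+(\nu-\nu^{-1})\frac{\{g_+,y\}}{w_+}\,f_+ .
\]
In the basis $(f_-,g_-)$ the matrix of $A_-$ is diagonal, and the off-diagonal
entries of $A_+$ are
\[
\frac{\{A_+g_-,g_-\}}{w_-}=(\nu-\nu^{-1})\frac{\xi s_-}{w_-w_+},\qquad
\frac{\{f_-,A_+f_-\}}{w_-}=-(\nu-\nu^{-1})\frac{ws_+}{w_-w_+}.
\]
The determinant of the commutator is their product multiplied by
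$(\mu-\mu^{-1})^2$. Using \eqref{id} and \eqref{Phi}, we obtain
\[
F=16(\Delta_-^2-1)(\Delta_+^2-1)\,\Phi(1-\Phi)
=16(\Delta_-^2-1)(\Delta_+^2-1)\,e^{-2iz(t+d)}\,h\rho_-\rho_+ ,
\]
where $h=e^{2izt}\Phi$. We have $\Delta_\pm=\frac12e^{y\ell_\pm}(1+o(1))$ for
$z=iy$, $y\to\infty$. By Lemma \ref{L2} and \eqref{sig}, $F\not\equiv0$ and
\[
\limsup_{y\to\infty}\frac{\log|F(-y^2)|}{y}=\tau,\qquad
\tau=2(\ell_-+\ell_++d+t).
\]

Recall the Levinson theorem \cite{L}. If a nonzero entire function of exponential
type is bounded on $\R$ and has growth exponent $\tau$ on both halves of the
imaginary axis, then it has $2\tau r/\pi+o(r)$ zeros in the disk $|z|\le r$. We
apply it to $F(z^2)$. Each zero $\lambda\ne0$ of $F$ corresponds to two values of
$z$, which gives the assertion. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C2}.}
Adding a constant to both tiles does not change the asymptotics. Take $V=p_-$ for
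$x<0$ and $V=p_+$ for $x>0$. Two periodic functions which agree on a half-line agree
everywhere. So $a$ and $b$ are finite, $b\le0\le a$, $d=-c$ and $t=0$. In terms of
the Cauchy data at $0$ we have $A_\pm=T_\pm$, and the first assertion follows from
Theorem \ref{T3}. If the commutator vanishes at $\lambda$, then its determinant has
a zero of order at least two there. This gives the second assertion.

In the example $c=0$. We have $T_-=\pm I$ at $\lambda=\pi^2n^2$ and $T_+=\pm I$ at
$\lambda=1+\pi^2n^2$, $n\ge1$. These points are distinct, and $2r/\pi+O(1)$ of them
lie in the disk $|\lambda|\le r^2$. \qed

\begin{thebibliography}{DSS}

\bibitem[Be]{Be} J. Behrndt, Finite rank perturbations of locally definitizable
self-adjoint operators in Krein spaces, J. Operator Theory 58 (2007), 415--440.

\bibitem[BG]{BG} Yu. Belov, P. Gubkin, Resonances sets of Schr\"odinger operators,
arXiv:2602.04828.

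\bibitem[BW]{BW} B. M. Brown, R. Weikard, The inverse resonance problem for
perturbations of algebro-geometric potentials, Inverse Problems 20 (2004), 481--494.

\bibitem[B+]{B+} V. Bucaj, D. Damanik, J. Fillman, V. Gerbuz, T. VandenBoom,
F. Wang, Z. Zhang, Positive Lyapunov exponents and a large deviation theorem for
continuum Anderson models, briefly, J. Funct. Anal. 277 (2019), 3179--3186.

\bibitem[Ch]{Ch} T. Christiansen, Resonances for steplike potentials: forward and
inverse results, Trans. Amer. Math. Soc. 358 (2006), 2071--2089.

\bibitem[Cu]{Cu} T. Cunningham, Distribution of zeros of holomorphic functions and
resonances in logarithmic regions for Schr\"odinger operators on Euclidean space,
arXiv:2608.23306.

\bibitem[DSS]{DSS} D. Damanik, R. Sims, G. Stolz, Localization for one-dimensional,
continuum, Bernoulli--Anderson models, Duke Math. J. 114 (2002), 59--100.

\bibitem[DS]{DS} E. Dinaburg, Ya. Sinai, The one-dimensional Schr\"odinger equation
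with a quasiperiodic potential, Funct. Anal. Appl. 9 (1975), 279--289.

\bibitem[E]{E} L. H. Eliasson, Floquet solutions for the 1-dimensional
quasi-periodic Schr\"odinger equation, Comm. Math. Phys. 146 (1992), 447--482.

\bibitem[F]{F} R. Froese, Asymptotic distribution of resonances in one dimension,
J. Differential Equations 137 (1997), 251--272.

\bibitem[GS]{GS} F. Gesztesy, B. Simon, On local Borg--Marchenko uniqueness results,
Comm. Math. Phys. 211 (2000), 273--287.

\bibitem[K]{K} E. Korotyaev, Resonance theory for perturbed Hill operator,
Asymptot. Anal. 74 (2011), 199--227.

\bibitem[KS]{KS} E. Korotyaev, K. M. Schmidt, On the resonances and eigenvalues for
a 1D half-crystal with localised impurity, J. Reine Angew. Math. 670 (2012),
217--248.

\bibitem[Ko]{Ko} S. Kotani, Ljapunov indices determine absolutely continuous spectra
of stationary random one-dimensional Schr\"odinger operators, in: Stochastic
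Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 225--247.

\bibitem[L]{L} B. Ya. Levin, Lectures on Entire Functions, Amer. Math. Soc., 1996.

\bibitem[M]{M} J. Moser, An example of a Schr\"odinger equation with almost periodic
potential and nowhere dense spectrum, Comment. Math. Helv. 56 (1981), 198--224.

\bibitem[R]{R} C. Remling, The absolutely continuous spectrum of one-dimensional
Schr\"odinger operators, Math. Phys. Anal. Geom. 10 (2007), 359--373.

\bibitem[S1]{S1} B. Simon, A new approach to inverse spectral theory, I. Fundamental
formalism, Ann. of Math. 150 (1999), 1029--1057.

\bibitem[S2]{S2} B. Simon, Resonances in one dimension and Fredholm determinants,
J. Funct. Anal. 178 (2000), 396--420.

\bibitem[T]{T} G. Teschl, Mathematical Methods in Quantum Mechanics, 2nd ed.,
Amer. Math. Soc., 2014.

\bibitem[Z]{Z} M. Zworski, Distribution of poles for scattering on the real line,
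J. Funct. Anal. 73 (1987), 277--296.

\end{thebibliography}
\end{document}
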